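\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title[$K(1)$-local co-operations for $\tmf$]{The $K(1)$-local
co-operations of $\tmf$ by Artin--Schreier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

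\begin{document}

\begin{abstract}
We give a short proof of Culver and VanKoughnett's presentation of
$\pi_*L_{K(1)}(\tmf\wedge\tmf)$, and of their results on the associated
Adams spectral sequence. One elementary statement about
$\theta$-algebras replaces the $E_\infty$ cell structure of
$L_{K(1)}\tmf$ and the Hopf algebra theory used to analyze it. We also
correct the printed formula in two respects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the $K(1)$-local homotopy ring of
$\tmf\wedge\tmf$ from the Artin--Schreier equation. Interest in this ring
comes from the $\tmf$-based Adams spectral sequence, the height two
analogue of Mahowald's $bo$-resolutions \cite{Mahowald}. The
co-operations of $\tmf$ were studied at the prime $2$ by Behrens, Ormsby,
Stapleton and Stojanoska \cite{BOSS}, and the $K(1)$-local ones were
computed by Culver and VanKoughnett \cite{CV}. Their proof, the only one
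we know of, has three stages.
\begin{enumerate}
\item Following Hopkins \cite{Hopkins}, they show that the $KO$-homology
of the $E_\infty$ cone $T_\zeta$ on $\zeta\in\pi_{-1}L_{K(1)}S$ is an
extended comodule. This uses the homology of free $E_\infty$-rings,
$\lambda$-rings, Mahler's theorem, and a Milnor--Moore argument.
\item They compute $\pi_*L_{K(1)}(T_\zeta\wedge T_\zeta)$, first
additively and then as a ring.
\item They prove a further flatness statement, present $L_{K(1)}\tmf$ as
$T_\zeta$ with one $E_\infty$ cell attached, and attach that cell to both
factors.
\end{enumerate}

We use none of these stages. Suppose that a torsion-free complete
$\theta$-algebra has a continuous automorphism $\gamma$ and an element $b$
with $\gamma b=b+1$. Then $\gamma^{p^n}$ adds $1$ to $\theta^n(b)$ modulo
$p$. So, modulo $p$, the algebra is a tower of Artin--Schreier extensions
of its fixed ring, and its generators and relations can be read off. This
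observation applies directly to $\pi_0L_{K(1)}(\tmf\wedge\tmf)$.

From now on spectra are $K(1)$-localized and rings are $p$-completed. As
in \cite{CV}, $KO$ means real $K$-theory at $p=2$ and the Adams summand at
odd primes, $\TT(\lambda)$ is the free $\theta$-algebra on $\lambda$, and
a bar marks a class coming from the second factor.

\begin{thmalph}\label{thm:A}
Let $p\le5$, and let
\[
f=\frac1{240}\log\frac{E_4(q)}{E_4(q^p)}\ \in\ \pi_0\tmf=\Z_p[j^{-1}].
\]
There is a $KO_*$-algebra structure on $\tmf_*$ and an isomorphism of
graded rings
\[
\pi_*(\tmf\wedge\tmf)\cong
(\tmf_*\otimes_{KO_*}\tmf_*)\otimes\TT(\lambda)\big/
\bigl(\psi^p(\lambda)-\lambda-f+\ol f\bigr).
\]
On $\pi_0\tmf\otimes\pi_0\tmf\otimes\TT(\lambda)$ it is given by a map of
$\theta$-algebras extending the two units. If $p=2$ or $3$, then
$f\equiv j^{-1}\pmod p$ and $\tmf_*=KO_*[j^{-1}]=KO_*[f]$, so that
\begin{equation}\label{eq:main}
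\pi_*(\tmf\wedge\tmf)\cong
KO_*[f,\ol f]\otimes\TT(\lambda)\big/
\bigl(\psi^p(\lambda)-\lambda-f+\ol f\bigr).
\end{equation}
\end{thmalph}

Formula \eqref{eq:main} is the main theorem of \cite{CV} in the form in
which it is proved there \cite[Theorem 6.1]{CV}. In
\cite[Theorem A]{CV} it is printed with $j^{-1}$ in place of $f$, and for
all $p\le5$. Appendix \ref{app} proves three statements about that
wording.
\begin{itemize}
\item At $p=2,3$ the printed formula holds as an isomorphism of
$KO_*[j^{-1},\ol{j^{-1}}]$-algebras, provided that the $\theta$-ideal is
formed by letting $\theta$ act on the variable $j^{-1}$ as it acts on $f$.
\item For the actual power operation and the actual modular function
$j^{-1}$, the printed equation for $\lambda$ has no solution at these
primes.
\item At $p=5$ the printed formula is false even additively.
Theorem \ref{thm:A} gives the correct answer.
\end{itemize}

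The second theorem of \cite{CV} follows as well, without a change of
rings theorem.

\begin{thmalph}\label{thm:B}
Let $p\le5$. The $K(1)$-local $\tmf$-based Adams spectral sequence of any
spectrum $X$ converges conditionally and has the form
\[
E_2=\Ext_{\tmf_*\tmf}(\tmf_*,\tmf_*X)\Longrightarrow\pi_*L_{K(1)}X.
\]
For the sphere,
$E_2\cong H^*_{cts}(\Z_p^\times/\mu,KO_*)\cong\Ext_{KO_*KO}(KO_*,KO_*)$,
where $\mu$ is the group of roots of unity in $\Z_p$.
\end{thmalph}

Several ingredients come from earlier work. The classes $b$ and $f$ of
Section \ref{sec:tmf}, and the congruence $f\equiv j^{-1}$, are due to
Hopkins \cite{Hopkins}, up to normalization. The generator
$\lambda=b-\ol b$ and the twist in Proposition \ref{prop:descent} are
taken from \cite{CV}. Katz \cite{Katz75} described the Igusa tower by
explicit Artin--Schreier generators, and Laures \cite{Laures} related
Katz's ring to Hopkins' cell structure. Proposition \ref{prop:AS} is a
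$\theta$-algebra version of Artin--Schreier--Witt theory \cite{Witt};
compare \cite[\S2.1.3]{CNY}. Our contribution is to show that this
proposition alone does the work of the three stages above.

\subsection{Outline of the paper}
Section \ref{sec:AS} contains the algebra. Section \ref{sec:tmf} recalls
the $K$-homology of $\tmf$ and expresses the homotopy of its smash powers
in terms of fixed rings. Both theorems are proved in
Section \ref{sec:coops}. The appendix is not used in their proofs, and no
result of \cite{CV} is used anywhere.

\subsection{Notation and conventions}
Fix a prime $p\le5$.
\begin{itemize}
\item A torsion-free complete $\Z_p$-module is the completed free module
on any lift of a basis of its reduction mod $p$. A map to it from a
complete module splits if it is onto, and is an isomorphism if it is one
mod $p$. This is also true when the source is only $L$-complete (derived
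$p$-complete), so the quotients in Theorem \ref{thm:A} may be completed
in either sense.

\item A $\theta$-algebra structure on a torsion-free ring is a ring
endomorphism of the form $\psi^p(x)=x^p+p\theta(x)$. The operations
$\psi^p$ and $\theta$ commute. We have
$\TT(x)=\Z_p[x,\theta x,\theta^2x,\dots]$ \cite{Bousfield96}, and dividing
by a relation $r$ means dividing by all the $\theta^n(r)$, $n\ge0$. For a
$K(1)$-local $E_\infty$-ring, $\pi_0$ is naturally a $\theta$-algebra
\cite{Hopkins}.

\item $K$ is $p$-complete complex $K$-theory, $K_*=\Z_p[u^{\pm1}]$, and
$KO=K^{h\mu}$. The Adams operations $\psi^a$, $a\in\Z_p^\times$, are
$E_\infty$ maps with $\psi^a(u)=au$.

\item We put $g=\exp(60)\in\Z_p^\times$. Since $60\Z_p=2p\Z_p$, this is a
topological generator of $\Z_p^\times/\mu$. There is then a fiber sequence
\cite{Bousfield79}
\begin{equation}\label{eq:fiber}
S\longrightarrow KO\xrightarrow{\ \psi^g-1\ }KO.
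\end{equation}

\item A $K(1)$-local wedge is the $p$-completion of the ordinary wedge.
Its homotopy is the $L$-completed direct sum, which is the $p$-completed
direct sum if the torsion is bounded. In Theorem \ref{thm:B}, $\Ext$ is
the relative Ext of $L$-complete comodules, that is, the cohomology of the
$L$-completed cobar complex.
\end{itemize}

\section{Artin--Schreier theory for
\texorpdfstring{$\theta$}{theta}-algebras}\label{sec:AS}

We begin with the classical Artin--Schreier lemma and a congruence which
allows us to iterate it.

\begin{lem}\label{lem:AS}
Let $\tau$ be an automorphism of a commutative $\F_p$-algebra $D$ with
$\tau^p=1$, and suppose that $\tau y=y+1$. Then $1,y,\dots,y^{p-1}$ is a
basis of $D$ over the fixed ring $D^\tau$.
\end{lem}

\begin{proof}
The operator $N=\tau-1$ is $D^\tau$-linear and $N^p=0$. For $k<p$ we have
$N^k(y^k)=k!$, a unit, and $N^k(y^i)=0$ for $i<k$. If $N^{k+1}z=0$, then
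$a=N^k(z)/k!$ lies in $D^\tau$ and $N^k(z-ay^k)=0$. By induction on $k$,
the given powers span $D$. They are independent because $N^k$ takes a
linear combination with top term $ay^k$ to $k!\,a$.
\end{proof}

\begin{lem}\label{lem:shift}
In a torsion-free $\theta$-algebra,
$\theta^n(x+p^n)\equiv\theta^n(x)+1\pmod p$.
\end{lem}

\begin{proof}
Suppose that $y\equiv z+p^k\pmod{p^{k+1}}$ with $k\ge1$. Then
$\psi^p(y)\equiv\psi^p(z)+p^k$ and $y^p\equiv z^p$ modulo $p^{k+1}$.
Hence $\theta(y)\equiv\theta(z)+p^{k-1}\pmod{p^k}$. Apply this $n$ times.
\end{proof}

Call an automorphism $\gamma$ of a ring $B$ \emph{continuous} if every
element of $B/p$ is fixed by some $\gamma^{p^n}$. Call a monomial
\emph{reduced} if all its exponents are less than $p$.

\begin{prop}\label{prop:AS}
Let $B$ be a torsion-free complete $\theta$-algebra, $\gamma$ a continuous
$\theta$-algebra automorphism of $B$, and $b\in B$ an element with
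$\gamma b=b+1$. Put $A=B^\gamma$ and $f=\psi^p(b)-b\in A$.
\begin{enumerate}[(a)]
\item The sequence of $\Z_p$-modules
$0\to A\to B\xrightarrow{\gamma-1}B\to0$ is split exact.
\item $B$ is the completed free $A$-module on the reduced monomials in
$b,\theta b,\theta^2b,\dots$.
\item Sending $x$ to $b$ gives an isomorphism of $\theta$-algebras
\[
A\otimes\TT(x)/(\psi^p(x)-x-f)\xrightarrow{\ \cong\ }B.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_n\subset B/p$ be the fixed ring of $\gamma^{p^n}$, so that
$B/p=\bigcup_nB_n$. Let $b_n\in B/p$ be the class of $\theta^n(b)$. Since
$\gamma^{p^n}\theta^n(b)=\theta^n(b+p^n)$, Lemma \ref{lem:shift} gives
\[
\gamma^{p^n}(b_n)=b_n+1.
\]
In particular $b_n\in B_{n+1}$. By Lemma \ref{lem:AS}, $B_{n+1}$ is free
over $B_n$ on $1,b_n,\dots,b_n^{p-1}$. So the reduced monomials in the
$b_n$ form a basis of $B/p$ over $B_0$.

For $z\in B_n$ we have
$(\gamma-1)^{p^n}(zb_n)=(\gamma^{p^n}-1)(zb_n)=z$. Thus $\gamma-1$ is onto
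mod $p$, and hence onto. This proves (a). Reducing (a) mod $p$ shows that
$A/p=B_0$, and (b) follows.

For (c), write $x_n=\theta^n(x)$. The sum and product formulas for
$\theta$ show that it maps $A[x_0,\dots,x_{n-1}]$ into
$A[x_0,\dots,x_n]$. Moreover $\theta(y+z)-\theta(y)-\theta(z)$ is an
integer polynomial in $y$ and $z$. By induction on $n$,
\[
\theta^n(x+f)\in x_n+A[x_0,\dots,x_{n-1}].
\]
In the source $C$ of the map in (c), we have
$\theta^n(x+f)=\theta^n\psi^p(x)=x_n^p+px_{n+1}$. So in $C/p$ each $x_n$
satisfies a monic equation of degree $p$ over the $A/p$-algebra generated
by its predecessors. Therefore the reduced monomials in the $x_n$ span
$C/p$ over $A/p$. They map to a basis of $B/p$. Hence $C\to B$ is an
isomorphism mod $p$, and so an isomorphism.
\end{proof}

\section{\texorpdfstring{$K(1)$-local $\tmf$}{K(1)-local tmf}}
\label{sec:tmf}

We use the following standard description of $\tmf$. The topological
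statements come from its construction as the global sections of a sheaf
\cite[\S\S5, 7]{Behrens}; see also \cite[\S1.6]{BehrensSurvey}. That
construction does not use Hopkins' cell structure. For the arithmetic
statements see \cite{Katz75}.

\begin{thm}\label{thm:input}
We have $K_*\tmf=K_*\otimes V$, where $V=K_0\tmf$ is Katz's ring of
generalized $p$-adic modular functions of level one, holomorphic at the
cusp. The operation $\psi^p$ is its Frobenius, and the Adams operations
are its diamond operators. Moreover:
\begin{enumerate}[(a)]
\item $V$ is torsion-free and complete, $\psi^{-1}$ acts trivially on it,
and each element of $V/p$ is fixed by an open subgroup of $\Z_p^\times$.
\item The $q$-expansion homomorphism $V\to\Z_p[[q]]$ is injective mod $p$
and carries $\psi^p$ to the substitution $q\mapsto q^p$.
\item An integral modular form $h$ of weight $k$ defines an element of $V$
with the same $q$-expansion, and $\psi^a(h)=a^{-k}h$ for
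$a\in\Z_p^\times$.
\item $\pi_{-1}\tmf=0$, and the Hurewicz map identifies $\pi_0\tmf$ with
$V^{\Z_p^\times}=\Z_p[j^{-1}]$.
\end{enumerate}
\end{thm}

We write $\gamma$ for $\psi^g$ acting on $V$, or diagonally on
$V^{\otimes n}$. It is continuous by (a). Put $A=V^\gamma$. If $p\le3$,
then $\mu=\{\pm1\}$ acts trivially on $V$, and so $A=\Z_p[j^{-1}]$.

\subsection{The classes \texorpdfstring{$b$ and $f$}{b and f}}
The Eisenstein series of weight four is $E_4=1+240s$, where
$s=\sum_{n\ge1}\sigma_3(n)q^n$. By Theorem \ref{thm:input}(b), $s$ lies in
$V$. Define
\[
b=-\frac{\log E_4}{240}=-\sum_{n\ge1}\frac{(-240)^{n-1}}{n}\,s^n\in V,
\qquad f=\psi^p(b)-b.
\]
Theorem \ref{thm:input}(c) gives $\psi^a(b)=b+\log(a^4)/240$. Thus
\[
\gamma b=b+1,
\]
and $\mu$ fixes $b$. All Adams operations fix $f$, so $f\in\pi_0\tmf$. Its
$q$-expansion is the one in Theorem \ref{thm:A}.

\begin{lem}[cf.\ \cite{Hopkins}]\label{lem:f}
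If $p\le3$, then $f\equiv j^{-1}\pmod p$. Hence $\Z_p[f]\to\Z_p[j^{-1}]$
is an isomorphism.
\end{lem}

\begin{proof}
It suffices to compare $q$-expansions mod $p$. Let $\partial=q\,d/dq$. We
have $b\equiv-s$ and $\sigma_3(pn)\equiv\sigma_3(n)$. Also $n^2\equiv1$
when $p\nmid n$, because $p\le3$. Therefore
\[
f\equiv s(q)-s(q^p)\equiv\sum_{p\nmid n}\sigma_3(n)q^n\equiv\partial^2s.
\]
The classical Rankin--Cohen identity
$4E_4\,\partial^2E_4-5(\partial E_4)^2=960\Delta$ \cite[\S5.2]{Zagier}
says that $\Delta=E_4\,\partial^2s-300(\partial s)^2$. So
$\partial^2s\equiv\Delta\equiv\Delta/E_4^3=j^{-1}$.
\end{proof}

\subsection{The homotopy groups of the smash powers}
For a torsion-free complete module $M$ with an action of $\mu$, put
\[
\Phi(M)=\begin{cases}
KO_*\otimes M & p=2,\\
(K_*\otimes M)^\mu & p\text{ odd}.
\end{cases}
\]
The functor $\Phi$ preserves short exact sequences of such modules, and
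\[
\Phi(M\otimes N)=\Phi(M)\otimes_{KO_*}\Phi(N).
\]
For odd $p$, one sees this by decomposing into $\mu$-eigenspaces. If $\mu$
acts trivially on $M$, then $\Phi(M)=KO_*\otimes M$ at every prime.

\begin{lem}\label{lem:kunneth}
The product map gives a ring isomorphism
$KO_*(\tmf^{\wedge n})\cong\Phi(V^{\otimes n})$. The operation $\psi^g$
acts diagonally on the coefficients and the factors $V$.
\end{lem}

\begin{proof}
A basis of $V$ splits $K\wedge\tmf$, as a $K$-module, into a wedge of
copies of $K$. Hence $K_*(\tmf^{\wedge n})=K_*\otimes V^{\otimes n}$. For
odd $p$ we take $\mu$-invariants.

For $p=2$ it suffices to realize such a splitting over $KO$. Since
$\pi_{-1}\tmf=0$, the sequence \eqref{eq:fiber} provides $b'\in KO_0\tmf$
with $\psi^g(b')=b'+1$. The image of $KO_0\tmf\to V$ is a
$\theta$-subalgebra containing $A=\pi_0\tmf$ and the image of $b'$. By
Proposition \ref{prop:AS}(b), it surjects onto $V/2$. Lifting a basis of
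$V/2$ gives a $KO$-module map $\bigvee KO\to KO\wedge\tmf$, which becomes
an equivalence after applying $K\wedge_{KO}-$. It is therefore an
equivalence, because $K\simeq KO\wedge C\eta$ by Wood's theorem and $\eta$
is nilpotent.
\end{proof}

\begin{prop}\label{prop:descent}
For $n\ge1$, the operator $\psi^g-1$ is surjective on
$KO_*(\tmf^{\wedge n})$, and there is an isomorphism of graded rings
\[
\pi_*(\tmf^{\wedge n})\cong\Phi\bigl((V^{\otimes n})^\gamma\bigr).
\]
In degree zero it is the Hurewicz map. These isomorphisms are compatible
with the inclusion of the first factor.
\end{prop}

\begin{proof}
Put $W=V^{\otimes n}$, and regard $b$ as an element of the first factor.
By Proposition \ref{prop:AS}(a), $\Phi(\gamma)-1$ is surjective on
$\Phi(W)$, with kernel $\Phi(W^\gamma)$.

In degree $m$ we have $\psi^g=g^{\lfloor m/2\rfloor}\Phi(\gamma)$. To
remove the scalar, consider the unit $e=\exp(-60b)\in1+pW$. It is fixed by
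$\mu$ and satisfies $\gamma e=g^{-1}e$. Let $\tau$ be multiplication by
$e^{\lfloor m/2\rfloor}$ in degree $m$. This is a ring automorphism of
$\Phi(W)$, since classes of odd degree are killed by $p$ and hence by
$e-1$. By construction,
\[
\psi^g\circ\tau=\tau\circ\Phi(\gamma).
\]
So $\psi^g-1$ is surjective with kernel $\tau\Phi(W^\gamma)$. By
\eqref{eq:fiber}, this kernel is $\pi_*(\tmf^{\wedge n})$.
\end{proof}

For $n=1$ we obtain $\tmf_*\cong\Phi(A)$. This defines the $KO_*$-algebra
structure on $\tmf_*$.

\section{Co-operations for
\texorpdfstring{$K(1)$-local $\tmf$}{K(1)-local tmf}}\label{sec:coops}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $R=(V\otimes V)^{\gamma\otimes\gamma}$. By
Proposition \ref{prop:descent}, this is the $\theta$-algebra
$\pi_0(\tmf\wedge\tmf)$, and $\pi_*(\tmf\wedge\tmf)\cong\Phi(R)$.

The automorphism $\gamma\otimes1$ preserves $R$. It is continuous there,
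because $R$ is a summand of $V\otimes V$. Its fixed ring consists of the
elements of $V\otimes V$ fixed by both $\gamma\otimes1$ and
$1\otimes\gamma$. Applying the split exact sequence of
Proposition \ref{prop:AS}(a) in each factor in turn, we find that this
ring is $A\otimes A$.

Now put $\lambda=b\otimes1-1\otimes b$. Then $\lambda\in R$, and
\[
(\gamma\otimes1)\lambda=\lambda+1,\qquad
\psi^p(\lambda)-\lambda=f-\ol f.
\]
Proposition \ref{prop:AS}(c), applied to $(R,\gamma\otimes1,\lambda)$,
gives
\begin{equation}\label{eq:R}
R\cong A\otimes A\otimes\TT(\lambda)\big/
\bigl(\psi^p(\lambda)-\lambda-f+\ol f\bigr).
\end{equation}
The generators $\theta^n(\lambda)$ and all the relations are fixed by
$\mu$. So applying $\Phi$ to \eqref{eq:R} just replaces $A\otimes A$ by
$\Phi(A\otimes A)=\tmf_*\otimes_{KO_*}\tmf_*$. This is the first formula
of the theorem. If $p\le3$, then $\tmf_*=KO_*\otimes A=KO_*[f]$ by
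Lemma \ref{lem:f}, and we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The spectral sequence is that of the cosimplicial spectrum
$\tmf^{\wedge\bullet+1}\wedge X$. By Proposition \ref{prop:AS}(b), $R$ is
a completed free $A\otimes A$-module on $\mu$-invariant generators. It is
therefore a completed free module over the first copy of $A$, on
$\mu$-eigenvectors. Applying $\Phi$, we see that $\tmf\wedge\tmf$ is a
wedge of suspensions of $\tmf$ as a left $\tmf$-module. By symmetry the
same holds on the right. So the $E_1$ page is the $L$-completed cobar
complex of $\tmf_*X$, and $E_2$ is as stated.

For convergence, consider the spectra $Y$ for which
\[
Y\wedge X\longrightarrow\Tot(\tmf^{\wedge\bullet+1}\wedge Y\wedge X)
\]
is an equivalence. They form a thick subcategory containing all
$\tmf$-modules. By the proof of Lemma \ref{lem:kunneth}, $KO$ is a retract
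of $KO\wedge\tmf$ if $p=2$, and of $K\wedge\tmf$ if $p$ is odd. So the
subcategory contains $KO$, and by \eqref{eq:fiber} it contains $S$.

Finally let $X=S$. Proposition \ref{prop:descent} gives a short exact
sequence of complexes
\[
0\to E_1^{\bullet}\to\Phi(V^{\otimes\bullet+1})
\xrightarrow{\ \psi^g-1\ }\Phi(V^{\otimes\bullet+1})\to0.
\]
The unit $\Z_p\to V$ has a $\mu$-equivariant linear retraction: take the
constant term of the $q$-expansion, averaged over $\mu$ if $p=5$. Applying
it to the first factor contracts the augmented complex
$\Z_p\to V^{\otimes\bullet+1}$. So the cohomology of
$\Phi(V^{\otimes\bullet+1})$ is $KO_*$, in cohomological degree zero. Thus
$E_2$ is the cohomology of the two-term complex
$\psi^g-1\colon KO_*\to KO_*$, which is $H^*_{cts}(\Z_p^\times/\mu,KO_*)$.
This equals $\Ext_{KO_*KO}(KO_*,KO_*)$ by the classical identification of
$KO_*KO$ with the continuous functions $\Z_p^\times/\mu\to KO_*$
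\cite{Hopkins}.
\end{proof}

\appendix
\section{The generators
\texorpdfstring{$f$ and $j^{-1}$}{f and 1/j}}\label{app}

Here we compare Theorem \ref{thm:A} with the ring printed in
\cite[Theorem A]{CV}, namely
\begin{equation}\label{eq:printed}
KO_*[j^{-1},\ol{j^{-1}}]\otimes\TT(\lambda)\big/
\bigl(\psi^p(\lambda)-\lambda-j^{-1}+\ol{j^{-1}}\bigr).
\end{equation}
The quotient depends on how $\theta$ acts on the two polynomial variables.
For $p\le3$, Lemma \ref{lem:f} lets us write $\theta(f)=h(f)$ for a unique
completed polynomial $h$.

\begin{cor}
Let $p\le3$, and form \eqref{eq:printed} using the rule $\theta(t)=h(t)$
for $t=j^{-1},\ol{j^{-1}}$. Then \eqref{eq:printed} is isomorphic to
$\pi_*(\tmf\wedge\tmf)$ in each of the following senses:
\begin{enumerate}[(a)]
\item as a $KO_*$-algebra with an operation $\theta$ in degree zero;
\item as a $KO_*[j^{-1},\ol{j^{-1}}]$-algebra, where the variables map to
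the modular functions of the same names.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is \eqref{eq:main} with the variables renamed. For (b), let
$\rho$ be the automorphism of $D_0=A\otimes A$ taking $f,\ol f$ to
$j^{-1},\ol{j^{-1}}$. It is the identity mod $p$, and it suffices to
extend it to an automorphism of $R$.

By the proof of Proposition \ref{prop:AS}, $R/p$ is obtained from $D_0/p$
by a tower of Artin--Schreier extensions. Lifting their generators by
Hensel's lemma, we write $R$ as the completed union of rings
$D_{n+1}=D_n[X]/(X^p-X-a_n)$ with $a_n\in D_n$. Hensel's lemma also
extends $\rho$, one step at a time, to maps $D_n\to R$ congruent mod $p$
to the inclusions. The resulting endomorphism of $R$ is the identity mod
$p$, so it is an automorphism.
\end{proof}

In \cite[Remark 6.2]{CV}, the passage from $f$ to $j^{-1}$ is made by
substituting the generator into a power series. Such a substitution is not
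additive, so it need not preserve the form of the relation. In fact no
choice of generator does.

\begin{prop}
Let $p\le3$. For the modular function $j^{-1}$ and the power operation
$\psi^p$, there is no $x\in\pi_0(\tmf\wedge\tmf)$ with
$\psi^p(x)-x=j^{-1}-\ol{j^{-1}}$.
\end{prop}

\begin{proof}
Suppose that $x\in R\subset V\otimes V$ is a solution. The constant term
$V\to\Z_p$ commutes with $\psi^p$ and kills $j^{-1}$. Applying it to the
second factor gives $y\in V$ with $\psi^p(y)-y=j^{-1}$. For
$a\in\Z_p^\times$, the element $\psi^a(y)-y$ is fixed by $q\mapsto q^p$,
so it is a constant. As a function of $a$ it is a continuous homomorphism.
Hence
\[
\psi^a(y)=y+c\log a\qquad\text{for some }c\in\Q_p.
\]

Take an ordinary elliptic curve over $\F_{p^d}$. Let
$\alpha\in\Z_p^\times$ be the unit root of its Frobenius, and let $E$ be
its canonical lift. Let $\sigma$ be the Frobenius of $W(\ol\F_p)$. By the
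moduli interpretation of $V$, a trivialization of the formal group of $E$
over $W(\ol\F_p)$ defines a ring map $P\colon V\to W(\ol\F_p)$. We use
three standard facts \cite[Appendix]{Messing}, \cite[Chapter 4]{Katz73}.
\begin{itemize}
\item $E$ has the same endomorphism ring as its reduction.
\item The quotient of $E$ by its canonical subgroup is $E^\sigma$, and so
$P\psi^p=\sigma P$.
\item $\sigma^d$ multiplies trivializations by $\alpha^{\pm1}$, and so
$\sigma^dP=P\psi^{\alpha^{\pm1}}$. The sign depends on conventions and
will not matter.
\end{itemize}
With $\Tr$ the trace from $W(\F_{p^d})$ to $\Z_p$, a telescoping sum now
gives
\begin{equation}\label{eq:trace}
\Tr\bigl(1/j(E)\bigr)=\sigma^dP(y)-P(y)=\pm c\log\alpha.
\end{equation}

At each prime we use two curves. They exist by Deuring's theorem, and
their canonical lifts have complex multiplication by the maximal order
$\Z[\alpha]$, so that $j(E)$ is a classical singular modulus:
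\[
\begin{array}{c|c|c|l}
p^d&\text{polynomial of }\alpha&\text{discriminant}&j(E)\\ \hline
2&X^2-X+2&-7&-3375\\
4&X^2-X+4&-15&\text{a root of }J^2+191025J-121287375\\ \hline
3&X^2-X+3&-11&-32768\\
3&X^2-2X+3&-8&8000
\end{array}
\]
The quadratic in $J$ is irreducible mod $2$. So in all four cases the left
side of \eqref{eq:trace} is a nonzero rational number. The two unit roots
$\alpha_1,\alpha_2$ at a given prime therefore satisfy
$\log\alpha_1/\log\alpha_2\in\Q^\times$. It follows that
$\alpha_1^m=\alpha_2^n$ for some nonzero integers $m,n$. This number lies
in two different quadratic fields, so it is rational. But $\alpha_1^m$ is
a $p$-adic unit and its conjugate $(p^d/\alpha_1)^m$ is not. This is a
contradiction.
\end{proof}

Thus, if \eqref{eq:printed} is formed with the modular operation $\theta$,
no isomorphism with $\pi_*(\tmf\wedge\tmf)$ respects both $\theta$ and the
two modular functions. We make no claim about abstract ring isomorphisms
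in that case.

\begin{rmk}
At $p=5$ the Adams summand has homotopy only in degrees divisible by $8$.
The same is then true of \eqref{eq:printed}, whatever the action of
$\theta$. However, $u^6E_6\in KO_{12}\tmf$ is nonzero and fixed by
$\psi^g$, so $\pi_{12}\tmf\ne0$ by \eqref{eq:fiber}. Since $\tmf$ is a
retract of $\tmf\wedge\tmf$, we have $\pi_{12}(\tmf\wedge\tmf)\ne0$. This
is why Theorem \ref{thm:A} is stated with the coefficient ring
$\tmf_*\otimes_{KO_*}\tmf_*$.
\end{rmk}

\end{document}
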